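# Time-delayed feedback control of steady states in neutral systems: exact criteria and optimal decay rates

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which steady states of linear neutral delay differential equations can be stabilized by time-delayed feedback control. For the pendulum-mass-spring-damper equation, one control delay suffices if and only if the mass ratio $p$ satisfies $|p|<1$. An explicit control works for all internal delays simultaneously, and its strength and delay are asymptotically optimal as $|p|\to1$. For a general neutral system with any number of inputs and outputs, we derive an exact formula for the best decay rate achievable with constant gains and finitely many control delays. The formula gives a necessary and sufficient condition for stabilization, which does not depend on the latency of the control loop.

## 1 Introduction

Unwanted oscillations limit the operation of many mechanical, electronic and optical devices, and their suppression is a basic task of control theory. In the time-delayed feedback control (TDFC) of Pyragas [1], the control force is proportional to the difference between the present and a past value of a measured signal. The force vanishes on every steady state, so the method is non-invasive and the position of the target need not be known. Versions with several delays were introduced in Refs. [2,3] and applied to time-delayed oscillators in Ref. [4].

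For steady states of ordinary differential equations, control domains were found in Refs. [5,6]. Kokame *et al.* [7] obtained stabilization from the observation that a difference over a short delay acts as derivative feedback. An odd number of positive real eigenvalues prevents stabilization [7,8], and Pyragas [9] proposed an additional unstable variable to remove this obstruction. Kharitonov *et al.* [10] gave necessary conditions for output feedback with constant gains and several delays. Recently, Zhang and Fridman [11] stabilized every controllable and observable ordinary differential equation by delayed output feedback, using time-varying gains and the deviation from a known target.

A related problem is stabilization by a stable dynamic controller. Youla, Bongiorno and Lu [12] solved it for finite-dimensional systems by the parity interlacing property. Wick [13] proved the scalar counterpart in the real disc algebra, and Özbay [14] treated retarded systems with finitely many unstable poles and zeros. The controllers in these works are not of the TDFC form.

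In this paper we study neutral delay differential equations (NDDEs), in which the highest derivative is also delayed. Blyuss, Kyrychko, Hövel and Schöll [15] applied TDFC to an NDDE from hybrid testing [16]. They parametrized its stability boundaries, computed regions of successful control for selected parameters and positive control strengths, and noted that control fails for $|p|>1$. This leaves open which parameters admit any stabilizing control.

We answer this question for the same equation and the same one-delay control term, allowing a control strength of either sign (Theorems 1 and 2). We then solve the problem for general neutral systems under TDFC with several delays, and find the optimal decay rate (Theorem 3). The system may have distributed delays, several inputs and outputs, and infinitely many unstable zeros. To our knowledge, no such criterion or rate formula was previously available for TDFC of retarded or neutral systems.

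The paper is organized as follows. We first treat one control delay. Next we state the general result, prove it by constructing the control, and derive its consequences. A summary closes the paper.

## 2 Stability analysis

Throughout, *stable* means exponentially stable. For the linear equations below, the exponential growth rate of solutions equals the supremum of the real parts of the characteristic roots [17,18].

### 2.1 One control delay

Consider the controlled equation of Ref. [15],
$$
\ddot z(t)+2\zeta\dot z(t)+z(t)+p\ddot z(t-\tau_1)=K[z(t)-z(t-\tau_2)], \tag{1}
$$
with $\zeta\ge0$, $\tau_1,\tau_2>0$ and real $K$. Its characteristic equation is
$$
Q(\lambda)+p\lambda^2e^{-\lambda\tau_1}=0,\qquad Q(\lambda)=\lambda^2+2\zeta\lambda+1-K(1-e^{-\lambda\tau_2}). \tag{2}
$$
For $p\ne0$, a chain of roots approaches the line $\operatorname{Re}\lambda=\tau_1^{-1}\ln|p|$, so stability requires $|p|<1$. If $|p|<1$, only finitely many roots lie to the right of some line $\operatorname{Re}\lambda=\sigma<0$. Stability is then equivalent to the absence of roots with $\operatorname{Re}\lambda\ge0$.

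We use a standard delay-independent test.

**Lemma 1.** *Let $|p|<1$. Equation (1) is stable for all $\tau_1>0$ if and only if $Q$ has no zeros with $\operatorname{Re}\lambda\ge0$ and*
$$
|Q(i\omega)|>|p|\,\omega^2\quad\text{for all real }\omega. \tag{3}
$$
*In that case $|Q(\lambda)|>|p||\lambda|^2$ whenever $\operatorname{Re}\lambda\ge0$.*

*Proof.* Under the two conditions, $p\lambda^2/Q$ is holomorphic in the closed right half-plane and tends to $p$ at infinity. By the maximum principle its modulus is less than one there, so Eq. (2) has no roots in this half-plane.

Conversely, suppose that Eq. (1) is stable for all $\tau_1$. Since $Q(0)=1$, a violation of (3) would give equality at some $\omega\neq0$, and $i\omega$ would be a root for a suitable $\tau_1$. Hence (3) holds. For $0\le s\le1$, the function $Q+sp\lambda^2e^{-\lambda\tau_1}$ then has no imaginary zeros, and its zeros in the right half-plane stay in a fixed bounded set. Their number is therefore the same at $s=0$ as at $s=1$, namely zero. ∎

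If $\zeta\ge1/\sqrt2$ and $|p|<1$, the lemma applies with $K=0$, and no control is needed. For the remaining case put
$$
\gamma=\sqrt2-2\zeta>0 .
$$
Following the idea of Ref. [7], we use a short control delay to supply the missing damping $\gamma$.

**Theorem 1.** *Let $0\le\zeta<1/\sqrt2$ and $|p|<1$. If*
$$
K=-\frac{\gamma}{\tau_2},\qquad \gamma\tau_2\Big(1+\frac{\tau_2}{2}\Big)\le1-p^2, \tag{4}
$$
*then Eq. (1) is stable for every $\tau_1>0$. Consequently, for any $\zeta\ge0$ and $\tau_1>0$, a stabilizing pair $(K,\tau_2)$ exists if and only if $|p|<1$.*

*Proof.* Write $\tau=\tau_2$. For $\omega\ne0$ we have $Q(i\omega)=1-M\omega^2+iZ\omega$, where
$$
M=1-\gamma\,\frac{1-\cos\omega\tau}{\tau\omega^2},\qquad Z=\sqrt2-\gamma\Big(1-\frac{\sin\omega\tau}{\omega\tau}\Big).
$$
The bounds $0\le1-\cos\theta\le\theta^2/2$ and $1-(\sin\theta)/\theta\le\theta^2/6$ give
$$
M\le1,\qquad M^2\ge2M-1\ge1-\gamma\tau,\qquad Z^2\ge2-\tfrac{\sqrt2}{3}\gamma\tau^2\omega^2\ge2-\tfrac12\gamma\tau^2\omega^2 .
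$$
Therefore
$$
|Q(i\omega)|^2=1+(Z^2-2M)\omega^2+M^2\omega^4\ge1+\big(1-\gamma\tau-\tfrac12\gamma\tau^2\big)\omega^4\ge1+p^2\omega^4,
$$
which proves (3).

Now decrease $\tau$ to zero, keeping $K=-\gamma/\tau$. The last estimate persists, so no zero of $Q$ crosses the imaginary axis. Zeros in the right half-plane satisfy $|\lambda^2+2\zeta\lambda+1|\le\gamma|\lambda|$ and remain bounded. In the limit, $Q$ becomes the stable polynomial $\lambda^2+\sqrt2\lambda+1$. Thus $Q$ has no zeros with $\operatorname{Re}\lambda\ge0$, and Lemma 1 applies. ∎

For example, take $\zeta=0.1$. The single choice $\tau_2=1/2$, $K=-2\gamma\approx-2.43$ works for all $|p|\le0.49$ and all $\tau_1$. This includes both values $p=0.25$ and $p=0.4$ studied in Ref. [15]. There, negative $K$ was found to reduce stability in the case $\tau_2=\tau_1$. The next result shows that near the limit $|p|=1$, negative $K$ is in fact necessary for control that works at all $\tau_1$.

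**Theorem 2.** *Fix $0\le\zeta<1/\sqrt2$, and let $\varepsilon=1-p^2\downarrow0$. Suppose that for each $p$ the pair $(K,\tau_2)$ stabilizes Eq. (1) for all $\tau_1>0$. Then $K<0$ for small $\varepsilon$, and*
$$
\tau_2\le(1+o(1))\frac{\varepsilon}{\gamma},\qquad |K|\ge(1-o(1))\frac{\gamma^2}{\varepsilon}.
$$
*Both bounds are attained asymptotically by taking equality in (4).*

*Proof.* We argue along an arbitrary sequence $\varepsilon\to0$, and write $\tau=\tau_2$, $k=-K\tau$ and $\eta=k\tau$.

First we show that $\tau\to0$. At multiples $\omega$ of $2\pi/\tau$ the control term vanishes, and (3) becomes $1-\beta\omega^2+\varepsilon\omega^4>0$, with $\beta=2-4\zeta^2>0$. This inequality fails for $2/\beta\le\omega^2\le\beta/(2\varepsilon)$. The corresponding interval of positive frequencies contains no multiple of $2\pi/\tau$, and its length tends to infinity. Hence $\tau\to0$.

Next we bound $k$. For fixed $\xi>0$, Lemma 1 and $Q(0)=1$ give $Q(\xi)>|p|\xi^2$, that is,
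$$
k\,\frac{1-e^{-\xi\tau}}{\tau}>-1-2\zeta\xi-(1-|p|)\xi^2 .
$$
Thus $\liminf k\ge-2\zeta-1/\xi$ for every $\xi$, so $\liminf k\ge-2\zeta$. If $k_0$ is a finite limit point of $k$, passing to the limit in (3) yields
$$
1+[(2\zeta+k_0)^2-2]\,\omega^2\ge0\quad\text{for all }\omega .
$$
This forces $2\zeta+k_0\ge\sqrt2$. Hence $\liminf k\ge\gamma$, and eventually $K<0$ and $\eta>0$.

Finally we bound $\eta$. With $\omega=\theta/\tau$, condition (3) reads $|W(\theta)|>|p|$, where
$$
W(\theta)=1-\eta\,\frac{1-e^{-i\theta}}{\theta^2}-\frac{2i\zeta\tau}{\theta}-\frac{\tau^2}{\theta^2}.
$$
At odd multiples of $\pi$ we have $W=1-2\eta/\theta^2+O(\tau)$, uniformly in $\theta$. If $\eta\ge\pi^2/18$, the smallest positive odd multiple with $\theta^2\ge2\eta$ also satisfies $\theta^2\le18\eta$. Then $|W|\le8/9+O(\tau)$, which is impossible for small $\varepsilon$. So $\eta<\pi^2/18$, and the choice $\theta=\pi$ gives $\eta\to0$.

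Since $\tau=\eta/k=O(\eta)$, for each fixed $\theta>0$ we obtain
$$
1-\varepsilon<|W(\theta)|^2=1-2\eta\,\frac{1-\cos\theta}{\theta^2}+O(\eta^2).
$$
Therefore $\liminf\varepsilon/\eta\ge2(1-\cos\theta)/\theta^2$, and letting $\theta\to0$ gives $\liminf\varepsilon/\eta\ge1$. The two bounds follow from $\tau=\eta/k$ and $|K|=k^2/\eta$. Equality in (4) gives $\tau_2\sim\varepsilon/\gamma$ and $|K|\sim\gamma^2/\varepsilon$. ∎

### 2.2 Several control delays

We now turn to the general linear NDDE
$$
\begin{aligned}
\frac{d}{dt}\Big[x(t)+\sum_{i=1}^{r}P_i\,x(t-h_i)\Big]&=\int_0^h d\mathcal A(s)\,x(t-s)+\int_0^h d\mathcal B(s)\,u(t-s),\\
y(t)&=\int_0^h d\mathcal C(s)\,x(t-s).
\end{aligned} \tag{5}
$$
Here $x\in\mathbb R^n$ is the state, $u\in\mathbb R^m$ the input and $y\in\mathbb R^q$ the measured output. The $P_i$ are real matrices, $h_i>0$, and $\mathcal A,\mathcal B,\mathcal C$ are finite real matrix measures on $[0,h]$. Retarded and ordinary differential equations are included. The control is
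$$
u(t)=\sum_{j=1}^{N}K_j\,[y(t)-y(t-T_j)], \tag{6}
$$
with $N$ finite, constant real matrices $K_j$, and delays $T_j>0$.

Put $K(\lambda)=\sum_jK_j(1-e^{-\lambda T_j})$. By an *exponential polynomial* we mean a finite real linear combination of functions $e^{-\lambda t}$ with $t\ge0$. The controls (6) correspond exactly to the matrices of exponential polynomials with $K(0)=0$.

Let $A,B,C$ be the Laplace transforms of the three measures. They are entire, and bounded in each half-plane $H_\sigma=\{\operatorname{Re}\lambda\ge\sigma\}$. Define
$$
D(\lambda)=I+\sum_iP_ie^{-\lambda h_i},\qquad \Delta(\lambda)=\lambda D(\lambda)-A(\lambda),
$$
$$
f(\lambda,F)=\det[\Delta(\lambda)-B(\lambda)FC(\lambda)].
$$
The characteristic functions without and with control are $\chi(\lambda)=f(\lambda,0)$ and $\chi_K(\lambda)=f(\lambda,K(\lambda))$. The growth rate of the controlled system is
$$
\alpha(K)=\sup\{\operatorname{Re}\lambda:\chi_K(\lambda)=0\}.
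$$

A point $\lambda$ is a *hidden mode* if $f(\lambda,F)=0$ for all $F$. Equivalently, at that point
$$
\operatorname{rank}[\Delta\ \ B]<n\quad\text{or}\quad\operatorname{rank}\begin{bmatrix}\Delta\\ C\end{bmatrix}<n. \tag{7}
$$
Indeed, (7) makes every $\Delta-BFC$ singular. If (7) fails and $\Delta-BFC$ is singular, its left and right null vectors satisfy $w^TB\ne0$ and $Cv\ne0$. A rank-one change of $F$ then increases the rank, and repeating this gives an invertible matrix.

A point $\lambda$ is a *blocking zero* if $\chi(\lambda)\neq0$ and the transfer matrix $G=C\Delta^{-1}B$ vanishes there. Since $f(\lambda,F)=\chi(\lambda)\det[I-FG(\lambda)]$, this is equivalent to $f(\lambda,\cdot)$ being a non-zero constant.

With the convention $\sup\emptyset=-\infty$, let
$$
\begin{aligned}
\sigma_e&=\sup\{\operatorname{Re}\lambda:\det D(\lambda)=0\},\\
\sigma_h&=\sup\{\operatorname{Re}\lambda:\lambda\text{ is a hidden mode}\},\\
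\sigma_o&=\sup\{\xi\in\mathbb R:\ \chi(\xi)\le0,\text{ and }\xi\text{ is }0\text{ or a blocking zero}\}.
\end{aligned}
$$
These numbers describe the essential spectrum, the inaccessible modes and an odd-number obstruction. Our main result is that nothing else limits the control.

**Theorem 3.** *For every system (5), the infimum over all controls (6) satisfies*
$$
\inf_K\alpha(K)=\sigma_*:=\max\{\sigma_e,\sigma_h,\sigma_o\}. \tag{8}
$$

### 2.3 Proof of Theorem 3

Expanding the determinant gives
$$
f(\lambda,F)=\lambda^n\big[\det D(\lambda)+O(1/|\lambda|)\big],\qquad|\lambda|\to\infty, \tag{9}
$$
uniformly for $\lambda\in H_\sigma$ and bounded $F$. Since $\det D\to1$ as $\operatorname{Re}\lambda\to+\infty$, every $\chi_K$ is positive for large real $\lambda$.

We also need the standard fact that $|\det D|$ is bounded away from zero on $H_\sigma$ when $\sigma>\sigma_e$. If this failed, a sequence of vertical translates of $\det D$ would converge locally uniformly to a non-zero entire function with a zero in $H_\sigma$. Hurwitz's theorem would then contradict $\sigma>\sigma_e$. It follows from (9) that, for $\sigma>\sigma_e$, the zeros of $\chi_K$ in $H_\sigma$ lie in a disc that depends only on $\sigma$ and on a bound for $K$ in $H_\sigma$.

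**Lower bound.** Choose $\omega_l\to\infty$ with $e^{-i\omega_lh_j}\to1$ for every $j$. By (9),
$$
\chi_K(\lambda+i\omega_l)/(\lambda+i\omega_l)^n\to\det D(\lambda)
$$
locally uniformly, and Hurwitz's theorem gives $\alpha(K)\ge\sigma_e$. Every hidden mode is a zero of $\chi_K$, so $\alpha(K)\ge\sigma_h$. If $\xi$ is $0$ or a real blocking zero, then $\chi_K(\xi)=\chi(\xi)$. When this value is non-positive, $\chi_K$ has a zero in $[\xi,\infty)$. Hence $\alpha(K)\ge\sigma_o$.

**Upper bound.** Fix $\sigma>\sigma_*$. We construct a control for which $\chi_K$ has no zeros in $H_\sigma$.

Choose $\rho\in(\sigma_*,\sigma)$ such that $\chi$ has no zeros on the line $\operatorname{Re}\lambda=\rho$, and write $H=H_\rho$. Choose $R$ such that $f(\lambda,F)\ne0$ for $\lambda\in H$, $|\lambda|\ge R$ and $\|F\|\le1$. Put
$$
g(\lambda)=1-e^{-\lambda T},\qquad0<T<2\pi/R .
$$
The only zero of $g$ in the disc $|\lambda|\le R$ or on the real axis is the origin. If $0\in H$, then $\chi(0)>0$ because $\rho>\sigma_o$.

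*Step 1: a preliminary control.* This step adapts the generic-feedback argument of Davison and Wang [19]. For a constant real matrix $F$, let
$$
d_F=\det(\Delta-gBFC),\qquad Y_F=C\operatorname{adj}(\Delta-gBFC)\,B .
$$
For vectors $b,c$ and a scalar $t$, the rank-one determinant formula gives
$$
f\big(\lambda,\,g(\lambda)(F+t\,bc^T)\big)=d_F(\lambda)-t\,g(\lambda)\,c^TY_F(\lambda)\,b. \tag{10}
$$

For $F$ in a small open ball about zero, the zeros of $d_F$ in $H$ lie in $|\lambda|<R$, avoid the boundary line, and have constant total multiplicity. None of them is the origin, because $d_F(0)=\chi(0)$. Thus $g\ne0$ at all of them.

Choose a point of this ball at which the number of distinct zeros in $H$ is maximal, and surround these zeros by small disjoint discs inside $H$. By Rouché's theorem and maximality, for all $F$ in a neighbourhood $V$ of this point there is exactly one distinct zero $\lambda_k(F)$ in each disc, and there are no others in $H$. Each $\lambda_k$ is continuous on $V$.

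Suppose that $Y_F(\lambda_k(F))=0$ for all $F$ in some open ball inside $V$. By (10), $\lambda_k(F)$ remains a zero when any one entry of $F$ is changed. Hence $\lambda_k$ is constant on that ball. The polynomial $F\mapsto f(\lambda_k,g(\lambda_k)F)$ then vanishes on a real open set, and so vanishes identically. As $g(\lambda_k)\ne0$, this makes $\lambda_k$ a hidden mode, contrary to $\rho>\sigma_h$.

Each condition $Y_F(\lambda_k(F))\ne0$ therefore holds on an open dense subset of $V$. Fix an $F$ satisfying all of them, and write $d=d_F$ and $Y=Y_F$. If $d$ has no zeros in $H$, the control $K=gF$ finishes the proof. Otherwise consider the compact sets
$$
E=\{\xi\in[\rho,\infty):d(\xi)\le0\},\qquad S=E\cup\{\lambda\in H:d(\lambda)=0\}.
$$

We claim that $gY\ne0$ at every point of $S$. The origin is not in $S$, so $g\ne0$ there, and the zeros of $d$ have just been treated. Suppose that $\xi\in E$, $d(\xi)<0$ and $Y(\xi)=0$. Then $C(\Delta-gBFC)^{-1}B=0$ at $\xi$, so $f(\xi,\cdot)$ is the constant $d(\xi)$. Thus $\xi$ is a blocking zero with $\chi(\xi)<0$, contrary to $\rho>\sigma_o$.

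*Step 2: reduction to one channel.* We find vectors $b,c$ of exponential polynomials such that $c^TYb$ has no zeros on $S$.

Take a compact real interval $J\supset E$ and a row of $Y$ that is not identically zero. On $J$ this row can be written as $\ell(\xi)v(\xi)^T$, where $\ell$ is a non-zero real polynomial and $v$ is continuous and nowhere zero. Choose a constant real vector $e$ with $Y(\xi)e\ne0$ at the finitely many zeros of $\ell$ in $E$, and set $b=v+se$.

For small $s>0$ we have $v^Tb>0$ on $J$, so $Yb\neq0$ wherever $\ell\ne0$. At each zero of $\ell$ in $E$, the vector $Yb$ vanishes for at most one value of $s$. We can therefore choose $s$ so that $Yb\ne0$ on $E$. With $c=Yb$ we obtain $c^TYb>0$ on $E$.

By the Weierstrass theorem, we may replace $b$ and $c$ by real polynomials in $e^{-\xi}$ while keeping this inequality. Finally, add small constant real vectors $b_0$ and $c_0$. At each non-real zero of $d$ in $H$, the expression $(c+c_0)^TY(b+b_0)$ is a non-zero polynomial in $(b_0,c_0)$, because $Y\neq0$ there. A generic small choice makes all these values non-zero and preserves the inequality on $E$.

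Put $a=\rho-1$ and
$$
\hat d(\lambda)=\frac{d(\lambda)}{(\lambda-a)^n},\qquad \nu(\lambda)=\frac{g(\lambda)\,c(\lambda)^TY(\lambda)\,b(\lambda)}{(\lambda-a)^n}.
$$
On $H$, the function $\hat d$ is bounded, and it is bounded away from zero for large $|\lambda|$. Also $\nu=O(1/|\lambda|)$ on $H$, and $\nu\neq0$ on $S$. By (10), for any scalar function $\kappa$,
$$
K=g\,(F+\kappa\,bc^T)\quad\text{gives}\quad\chi_K=(\lambda-a)^n(\hat d-\kappa\nu). \tag{11}
$$

*Step 3: moving the roots.* We need $\kappa$ such that $\hat d-\kappa\nu$ has no zeros in $H$. This is a scalar problem of the type solved in Refs. [12,13]. We solve it directly with a Cauchy integral, which also provides the decay of $\kappa$ used in Step 4.

The set $\Omega=\{\operatorname{Re}\lambda>a,\ \nu(\lambda)\ne0\}$ is open, connected and symmetric about the real axis, and it contains $S$. List the real zeros of $d$ in $H$, with multiplicity, as $\xi_1\ge\dots\ge\xi_l>\rho$. Since $d$ is positive for large real arguments, each interval $[\xi_{2j},\xi_{2j-1}]$ lies in $E$. So does $[\rho,\xi_l]$ if $l$ is odd.

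Form a finite collection $\Gamma$ of oriented polygonal arcs in $\Omega$, with repetitions allowed, as follows.

- For each zero of $d$ in $H$ with positive imaginary part, counted with multiplicity, take an arc from it to a point outside $H$, together with the mirror image of this arc.
- For each pair $\xi_{2j-1},\xi_{2j}$, take the real segment from $\xi_{2j-1}$ to $\xi_{2j}$ (omitted if they coincide), an arc from $\xi_{2j}$ to a point outside $H$, and the mirror image of this arc.
- If $l$ is odd, take the real segment from $\xi_l$ to a point slightly to the left of $\rho$.

The collection $\Gamma$ is invariant under conjugation. At every point of $H$, the number of arcs starting there minus the number ending there equals the order of vanishing of $d$. Define
$$
\psi(\lambda)=\int_\Gamma\frac{d\mu}{\nu(\mu)(\mu-\lambda)} .
$$
This function is holomorphic off $\Gamma$, is $O(1/|\lambda|)$ at infinity, and satisfies $\psi(\bar\lambda)=\overline{\psi(\lambda)}$. For $\operatorname{Re}\lambda>a$ and $\lambda\notin\Gamma$,
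$$
\nu(\lambda)\psi(\lambda)=\int_\Gamma\frac{d\mu}{\mu-\lambda}+\Phi(\lambda),\qquad
\Phi(\lambda)=\int_\Gamma\frac{\nu(\lambda)-\nu(\mu)}{\nu(\mu)(\mu-\lambda)}\,d\mu .
$$
The singularity in the last integrand is removable, so $\Phi$ is holomorphic in the whole half-plane $\operatorname{Re}\lambda>a$. Consequently
$$
U:=\hat d\,e^{\nu\psi}=\hat d\,e^{\Phi}\prod_{\text{arcs of }\Gamma}\frac{\lambda-\mu_{\rm end}}{\lambda-\mu_{\rm start}} .
$$
In $H$, the product has no zeros, and its poles exactly cancel the zeros of $\hat d$. Thus $U$ extends holomorphically across $\Gamma\cap H$ and has no zeros in $H$. Since $U/\hat d\to1$ at infinity, $\inf_H|U|>0$.

Set $\kappa=(\hat d-U)/\nu$. This function is holomorphic near $\Gamma\cap H$, because $\nu\ne0$ there. Off $\Gamma$ we have
$$
\kappa=-\hat d\,\psi\sum_{j\ge0}\frac{(\nu\psi)^j}{(j+1)!}. \tag{12}
$$
Hence $\kappa$ is holomorphic on all of $H$, including the zeros of $\nu$, which may be infinite in number. Formula (12) also shows that $\kappa=O(1/|\lambda|)$ and $\kappa(\bar\lambda)=\overline{\kappa(\lambda)}$. By construction, $\hat d-\kappa\nu=U$.

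*Step 4: finitely many delays.* The function $\kappa$ belongs to the Hardy space $\mathcal H^2$ of the half-plane $\operatorname{Re}\lambda>\rho$. By the Paley–Wiener theorem,
$$
\kappa(\lambda)=\int_0^\infty\varphi(t)e^{-\lambda t}\,dt,
$$
with $\varphi$ real and $e^{-\rho t}\varphi\in L^2$. Since $\sigma>\rho$, the Cauchy–Schwarz inequality gives $e^{-\sigma t}\varphi\in L^1$.

For $0<\delta<1$, define the exponential polynomial
$$
\kappa_\delta(\lambda)=\sum_{1\le j\le\delta^{-2}}e^{-\lambda j\delta}\int_{(j-1)\delta}^{j\delta}\varphi(t)\,dt .
$$
On $H_\sigma$ we have $|\kappa_\delta|\le e^{|\sigma|}\|e^{-\sigma t}\varphi\|_{L^1}$. By dominated convergence, $\kappa_\delta\to\kappa$ uniformly on bounded subsets of $H_\sigma$ as $\delta\to0$. Since $\nu\to0$ at infinity, $(\kappa_\delta-\kappa)\nu\to0$ uniformly on all of $H_\sigma$.

For small $\delta$, the function $\hat d-\kappa_\delta\nu=U-(\kappa_\delta-\kappa)\nu$ therefore has no zeros in $H_\sigma$. The matrix $K=g(F+\kappa_\delta bc^T)$ consists of exponential polynomials and vanishes at the origin, so it defines a control (6). By (11), $\alpha(K)\le\sigma$. As $\sigma>\sigma_*$ was arbitrary, Theorem 3 follows. ∎

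### 2.4 Controllability of the steady state

**Corollary 1.** *A stabilizing control (6) exists if and only if all of the following hold:*

1. *$\sigma_e<0$;*
2. *there is no hidden mode with $\operatorname{Re}\lambda\ge0$;*
3. *$\chi(0)>0$, and $\chi(\xi)>0$ at every real blocking zero $\xi>0$.*

*Proof.* By Theorem 3, stabilization is equivalent to $\sigma_*<0$, which implies the three conditions. Conversely, condition 1 implies that $\chi$ has finitely many zeros in some $H_\sigma$ with $\sigma<0$. Condition 2 then gives $\sigma_h<0$. Condition 3 and the continuity of $\chi$ at the origin give $\sigma_o<0$. ∎

Condition 3 says that an even number of real characteristic roots lies to the right of the origin and of each positive blocking zero. It is the parity interlacing property of Ref. [12], with an extra interpolation point at the origin imposed by non-invasiveness.

If the full state is measured and $B$ is a non-zero constant matrix, there are no blocking zeros. Under conditions 1 and 2, the classical requirement $\chi(0)>0$ is then sufficient as well as necessary.

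For output feedback this is no longer true. The minimal system with $G=(\lambda-2)/[(\lambda-1)(\lambda-3)]$ has $\chi(0)>0$ but $\chi(2)<0$, and its optimal growth rate is exactly $2$.

**Corollary 2.** *The optimal rate (8) is unchanged by any known latency $L>0$ in the control loop. It is also unchanged if all $T_j$ are required to be at least $L$. Every stabilizing control remains stabilizing under small changes of its gains and delays.*

*Proof.* Latency replaces $B$ by $e^{-\lambda L}B$, which changes none of $\sigma_e,\sigma_h,\sigma_o$. The identity
$$
e^{-\lambda L}(1-e^{-\lambda T_j})=(1-e^{-\lambda(T_j+L)})-(1-e^{-\lambda L})
$$
turns a control with latency into a control (6) with all delays at least $L$.

For the last claim, take $\sigma\in(\alpha(K),0)$, so that $\sigma>\sigma_e$. Under small changes of $K_j$ and $T_j$, the roots in $H_\sigma$ are confined to a fixed compact set. On this set the perturbed characteristic functions converge uniformly to $\chi_K$, which has no zeros there. ∎

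Theorem 3 also shows how far the auxiliary variable of Ref. [9] can take the method.

**Corollary 3.** *Suppose that $\chi(0)\ne0$. Adjoin to Eq. (5) the scalar equation $\dot w=-\chi(0)w+u_0$, and apply the control (6) with output $(y,w)$ and input $(u,u_0)$. The optimal growth rate is then $\max\{\sigma_e,\sigma_h\}$.*

*Proof.* The extended transfer matrix has the entry $1/(\lambda+\chi(0))$, so there are no blocking zeros. The extended characteristic function equals $\chi(0)^2>0$ at the origin. Hence the extended system has $\sigma_o=-\infty$. The value $\sigma_e$ is unchanged, and so is $\sigma_h$ by (7). ∎

The lower bounds $\sigma_e$ and $\sigma_h$ in Section 2.3 did not use $K(0)=0$. With one extra variable, non-invasive control therefore matches the best rate of invasive delayed feedback.

For the pendulum equation, take $x=(z,\dot z)$ and $y=z$. Then
$$
f(\lambda,F)=\lambda^2(1+pe^{-\lambda\tau_1})+2\zeta\lambda+1-F .
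$$
There are no hidden modes or blocking zeros, and $\chi(0)=1$. Theorem 3 gives
$$
\inf_K\alpha(K)=\frac{\ln|p|}{\tau_1}. \tag{13}
$$
Thus TDFC of the position alone can bring all roots to the left of any vertical line that lies to the right of the essential spectrum.

Finally, no fixed number of delays is enough in Corollary 1. For an integer $J\ge2$, take a minimal realization of $G=\mathcal P/\chi$ with
$$
\chi(\lambda)=\prod_{j=1}^{J}(\lambda-2j)^2,\qquad \mathcal P(\lambda)=\prod_{j=1}^{J-1}(\lambda-2j-1).
$$
It satisfies conditions 1–3. A stabilizing control makes $\chi_K=\chi-K\mathcal P$ positive on $[0,\infty)$, so $K(2j)\mathcal P(2j)<0$ for $j=1,\dots,J$. The values $\mathcal P(2j)$ alternate in sign. Hence $K$ has at least $J-1$ positive zeros, in addition to its zero at the origin. By Rolle's theorem, a non-zero real sum of $N+1$ exponentials has at most $N$ real zeros. Therefore $N\ge J$.

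## 3 Conclusions

Stability charts show where a chosen control succeeds, but they do not decide whether a successful control exists. We have decided this for steady states of linear neutral systems.

For the pendulum-mass-spring-damper equation, the necessary condition $|p|<1$ is also sufficient with one control delay, and the control can be chosen without knowing the internal delay. As $|p|\to1$, such a control must have a negative strength of magnitude asymptotically at least $(\sqrt2-2\zeta)^2/(1-p^2)$. The explicit choice (4) attains this bound.

With several control delays, the optimal rate of a general neutral system is determined by its essential spectrum, its hidden modes, and the sign of its characteristic function at the origin and at the real blocking zeros. Latency does not affect this rate. If $\chi(0)\ne0$, one auxiliary variable removes the sign conditions.

The general construction uses a model of the system and may require large gains and many delays. Finding the smallest number of delays for a given system and decay rate remains open.
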